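\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{float}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tiles}[5]{\fill[#1] (#2,#3) rectangle (#4,#5);
  \draw[white] (#2,#3) grid (#4,#5);}
\newcommand{\holes}[1]{\foreach \x/\y in {#1}
  {\fill[white] (\x,\y) rectangle ++(1,1);}}
\newcommand{\flag}[2]{\foreach \x/\y in {#2}
  {\node[white] at (\x+.5,\y+.5) {#1};}}

\title{A Short Proof of the Formula for\\ Crystallized Polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malen and Rold\'an-Roa determined the least number $g(h)$ of tiles in a polyomino with $h$ holes. Their answer can be written as $g(h)=2h+1+\lceil 2\sqrt{3h+3}\,\rceil$, less one when $3h+1$ is a power of four. We give a short, self-contained proof for all $h\ge1$. The lower bound comes from counting the faces of the dual graph. The optimal polyominoes are built with two operations: the known operation of expansion, and the attachment of a strip of width three. We also recover the maximum number of holes in a square or pronic rectangle, and the uniqueness of the Kahle--Rold\'an-Roa polyominoes.
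\end{abstract}

\section{Introduction}\label{S:intro}

A \emph{polyomino} is a finite union of closed unit squares of the square lattice, called \emph{tiles}, whose interior is connected. A \emph{hole} is a bounded component of its complement. We write $|A|$ for the number of tiles of a polyomino $A$ and $h(A)$ for its number of holes.

\begin{definition}
For $h\ge1$, let $g(h)=\min\{|A| : h(A)=h\}$. A polyomino attaining this minimum is called \emph{crystallized}.
\end{definition}

In \cite{KR}, Kahle and Rold\'an-Roa showed that $g(h)\sim2h$, and found $g(h)$ exactly for $h=(4^l-1)/3$. They also recorded the values for $h\le8$, which come from a computer enumeration by Oliveira e Silva.

In \cite{MR}, Malen and Rold\'an-Roa found $g(h)$ for every $h$. Their proof starts from a perimeter bound based on \cite{HH} and sharpens it by a case analysis of the boundary and by compression. It then builds six infinite families of polyominoes, one of them a double spiral, and dismantles these and their expansions hole by hole, with the help of three further families of spirals. The small cases are taken from the enumeration. Variants of the problem have since been studied for deep holes \cite{BU} and for hyperbolic tessellations \cite{E}.

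Here we give a shorter proof, whose only outside ingredient is Euler's formula for plane graphs. The savings come from three changes. First, we use rectangles with one side congruent to $1$ mod $3$ in place of square and pronic rectangles, so that a single starting pattern suffices. Second, we enlarge this pattern by strips and allow the last strip to stop early, which replaces the dismantling procedures and the spirals. Third, a count of faces replaces the case analysis of the boundary.

Several ideas are borrowed, although everything we use is proved below. Lemma \ref{L:perimeter} is the edge count of \cite{KR}. Expansion, the checkerboard-and-compression plan of Lemma \ref{L:one}, and the removal of a corner hole with two tiles are from \cite{MR}, and our full strips produce the parallel ``plus trees'' of that paper. The quantity we call the defect, patterns made of parallel strips, and a form of expansion appear earlier in work on decycling sets of grids \cite{BV,L,BB}. Powers of two play the same exceptional role for Steiner trees on square arrays; see \cite{CGG} and \cite{OEIS}.

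\section{Statement of Main Results}\label{S:results}

All results in this section are due to Malen and Rold\'an-Roa, up to the form in which they are stated. For $h\ge1$ put
\[
s(h)=
\begin{cases}
2^{l+1} & \text{if } 3h+1=4^l \text{ for an integer } l,\\[4pt]
\left\lceil 2\sqrt{3h+3}\,\right\rceil & \text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{T:main}
For every $h\ge1$, we have $g(h)=2h+1+s(h)$.
\end{theorem}

In \cite[Theorems 2.1--2.3]{MR} the answer is expressed through benchmark values. For $\alpha=NM$ with $M\in\{N,N+1\}$, let $h_\alpha$ be the largest number of holes of a polyomino that fits in an $N\times M$ rectangle. The next two statements contain those three theorems.

\begin{theorem}\label{T:box}
For $N\ge3$, we have $3h_\alpha=(N-1)(M-1)-C$. Here $C=1$ if $N=M=2^l+1$, and otherwise $C$ is the element of $\{3,4,5\}$ congruent to $(N-1)(M-1)$ mod $3$.
\end{theorem}

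\begin{corollary}\label{C:bench}
If $h\ge1$ and $\alpha$ is least with $h\le h_\alpha$, then $g(h)=g(h_\alpha)-2(h_\alpha-h)$. Moreover, $g(h_\alpha)=\alpha-h_\alpha-C$ whenever $N\ge6$.
\end{corollary}

The proof also gives structural information. The \emph{dual graph} of a polyomino joins two tiles when they have a side in common.

\begin{corollary}\label{C:structure}
In a crystallized polyomino, the dual graph is a tree and every hole has area one. For $h=(4^l-1)/3$ there is only one crystallized polyomino up to congruence.
\end{corollary}

Section \ref{S:prelim} fixes notation and proves two basic lemmas. The lower bound of Theorem \ref{T:main} is proved in Section \ref{S:lower}, and the upper bound in Section \ref{S:upper}. The other three statements are deduced in Section \ref{S:bench}.

\section{Background and Preliminary Results}\label{S:prelim}

\subsection{Boxes and Sieves}

We identify lattice squares with points of $\mathbb Z^2$ and call them \emph{cells}. Two cells are \emph{adjacent} if they are at distance one, and $(x,y)$ is \emph{even} or \emph{odd} according to the parity of $x+y$. A polyomino $A$ is then a finite connected set of cells, and its holes are the finite components of $\mathbb Z^2\setminus A$. Joining adjacent tiles by unit segments draws its dual graph in the plane. The \emph{excess} of $A$ is
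\[
e(A)=|A|-2h(A)-1.
\]
Theorem \ref{T:main} says that the least excess of a polyomino with $h$ holes is $s(h)$.

For $p,q\ge1$, the \emph{box} $R(p,q)$ is $\{0,\dots,p\}\times\{0,\dots,q\}$. Note that it has $p+1$ columns and $q+1$ rows. Its boundary cells form a cycle, the \emph{frame}. Its \emph{blocks} are the $pq$ squares of $2\times2$ cells that it contains.

\begin{definition}
A \emph{sieve} in $R(p,q)$ is a polyomino $A$ obtained from the box by deleting pairwise non-adjacent cells, none of them on the frame. Its \emph{defect} is $c(A)=pq-3h(A)$. A block is \emph{solid} if its four cells are tiles, and a corner of the box is \emph{solid} if the block containing it is solid.
\end{definition}

The holes of a sieve are the deleted cells, so $|A|=(p+1)(q+1)-h(A)$ and
\begin{equation}\label{E:sieve}
e(A)=p+q+c(A).
\end{equation}

\subsection{A Perimeter Inequality}

\begin{lemma}\label{L:perimeter}
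If a polyomino $A\subseteq R(p,q)$ meets every row and column of the box, then $e(A)\ge p+q$.
\end{lemma}

\begin{proof}
The tiles have $4|A|$ sides in all. At least $2(|A|-1)$ of them face another tile, since $A$ is connected. At least $4h(A)$ face a hole. At least two for each row and two for each column face the exterior. Hence
\begin{equation}\label{E:count}
4|A|\ \ge\ 2(|A|-1)+4h(A)+2(p+q+2).\qedhere
\end{equation}
\end{proof}

\subsection{Expansion}

The \emph{expansion} $E(A)$ of a nonempty set $A\subseteq R(p,q)$ consists of the cells $2u$ with $u\in A$, together with all odd cells of $R(2p,2q)$. The cells of $R(2p,2q)\setminus E(A)$ are even, so no two of them are adjacent.

\begin{lemma}[Expansion Lemma]\label{L:expand}
The set $E(A)$ is connected if and only if $A$ is connected and no two cells of $R(p,q)\setminus A$ are adjacent. In particular, $E(A)$ is a sieve if and only if $A$ is, and then their defects are equal.
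\end{lemma}

\begin{proof}
Each odd cell of $R(2p,2q)$ is $u+v$ for a unique pair of adjacent cells $u,v$ of $R(p,q)$, and its only possible neighbors in $E(A)$ are $2u$ and $2v$. It therefore subdivides an edge of the dual graph of $A$, is a leaf, or is isolated, according as two, one, or none of $u,v$ lie in $A$. This proves the first claim. Clearly $E(A)$ contains its frame exactly when $A$ does. Expanding a sieve adds $pq$ holes, the cells with both coordinates odd, and $4pq-3(h(A)+pq)=c(A)$.
\end{proof}

Let $K_l=E^l(R(1,1))$. This is a sieve of defect $1$ in $R(2^l,2^l)$, so it has $(4^l-1)/3$ holes.

\section{Obstructions and the Lower Bound}\label{S:lower}

\begin{lemma}[Face Lemma]\label{L:face}
Let $A$ be a sieve in $R(p,q)$ with at least one hole. Its dual graph has exactly $c(A)$ bounded faces, and at most $c(A)-1$ blocks are solid. If $q$ is odd, there is a solid block along the left side and another along the right side. Consequently $c(A)\ge1$, and $c(A)\ge3$ unless $p$ and $q$ are both even.
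\end{lemma}

\begin{proof}
The full box has $pq$ bounded faces, and each hole removes one vertex and four edges. As $A$ is connected, Euler's formula leaves $pq-3h(A)$ bounded faces. Each solid block bounds a face, and at least one further face contains a hole.

Among the $q$ blocks along the left side, each hole in column $1$ lies in exactly two, and no block contains two holes. So if $q$ is odd, one of these blocks is solid. The same holds on the right side, and the two blocks differ because the presence of a hole forces $p\ge2$. Odd $p$ is symmetric.
\end{proof}

\begin{lemma}\label{L:one}
Every sieve of defect $1$ is one of the $K_l$.
\end{lemma}

\begin{proof}
Let $A$ be such a sieve in $R(p,q)$. If it has no hole, then $pq=1$ and $A=K_0$. Otherwise, by the Face Lemma, $p$ and $q$ are even, no block is solid, and there is only one bounded face.

Each block contains one hole or two diagonal holes; give it the parity of its holes. Inside the single bounded face we can travel from any block to any other, crossing only unit segments that are not edges of the dual graph. Such a segment has a hole at one end, and this hole belongs to the blocks on both sides of it. So all blocks have the same parity. The block at $(0,0)$ can only have the hole $(1,1)$, so all holes are even, and all odd cells are tiles.

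Two even tiles cannot be diagonal neighbors, since their block would be solid. Thus, along a path of tiles starting at $(0,0)$, successive even tiles differ by $(\pm2,0)$ or $(0,\pm2)$, and every even tile has both coordinates even. This says that $A=E(A')$ for some $A'\subseteq R(p/2,q/2)$. By the Expansion Lemma $A'$ is a sieve of defect $1$, and we finish by induction on $p$.
\end{proof}

\begin{lemma}\label{L:small}
Let $A\subseteq R(p,q)$ be a polyomino with $h\ge1$ holes. If $(p+q)^2<12(h+1)$, then for some $l$ we have $p=q=2^l$, $3h+1=4^l$, and $A\subseteq K_l$.
\end{lemma}

\begin{proof}
As long as some empty cell of the box is adjacent to a tile and is not a hole by itself, fill it. This keeps the tiles connected and never lowers the number of holes. At the end every empty component of the box is a one-cell hole, so we have a sieve $S\supseteq A$ with $h(S)\ge h$. Now
\[
0<4c(S)+(p-q)^2=(p+q)^2-12h(S)<12\,(h+1-h(S)).
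\]
Hence $h(S)=h$ and $4c(S)+(p-q)^2<12$. In particular $c(S)\le2$, so $p$ and $q$ are even. If $c(S)=2$, then $|p-q|<2$, so $p=q$ and $p^2=3h+2$, which is impossible mod $3$. Therefore $c(S)=1$, and Lemma \ref{L:one} applies.
\end{proof}

\begin{proof}[\textbf{Proof of the lower bound in Theorem \ref{T:main}}]
Let $A$ have $h\ge1$ holes, and translate it so that its bounding box is $R(p,q)$. By Lemma \ref{L:small}, either $p+q\ge2\sqrt{3h+3}$, or else $3h+1=4^l$ and $p+q=2^{l+1}$. In both cases, Lemma \ref{L:perimeter} gives
\begin{equation}\label{E:lower}
e(A)\ge p+q\ge s(h).\qedhere
\end{equation}
\end{proof}

\section{Constructions and the Upper Bound}\label{S:upper}

\subsection{Attaching a Strip}

Let $A$ be a sieve in $R(p,q)$ with a solid corner, reflected so that this corner is $(p,0)$. Let $r$ be odd, with $3\le r\le q$. To \emph{attach a strip of length $r$}, add all cells $(x,y)$ with $p<x\le p+3$ and $0\le y\le r$. Then delete $(p,1)$ and the zigzag
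\[
(p+2,1),\ (p+1,2),\ (p+2,3),\ (p+1,4),\ \dots,\ (p+1,r-1).
\]
Call the result $A_r$ (see Figure \ref{F:strip}). The strip is \emph{full} if $r=q$. By exchanging the axes, we may attach strips in either direction.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.46]
\begin{scope}
\tiles{black!80}{0}{0}{4}{6}
\holes{1/1,2/2,1/3,2/4}
\node at (2,-1) {$A$};
\end{scope}
\begin{scope}[xshift=7cm]
\tiles{black!80}{0}{0}{4}{6}
\tiles{green!50!black}{4}{0}{7}{4}
\holes{1/1,2/2,1/3,2/4,3/1,5/1,4/2}
\flag{$\times$}{0/5,6/0,6/3}
\flag{$\circ$}{5/0,6/1}
\node at (3.5,-1) {$A_3$};
\end{scope}
\begin{scope}[xshift=17cm]
\tiles{black!80}{0}{0}{4}{6}
\tiles{green!50!black}{4}{0}{7}{6}
\holes{1/1,2/2,1/3,2/4,3/1,5/1,4/2,5/3,4/4}
\flag{$\times$}{0/5,6/0,6/5}
\flag{$\circ$}{5/0,6/1}
\node at (3.5,-1) {$A_5$};
\end{scope}
\end{tikzpicture}
\caption{A sieve in $R(3,5)$, with strips of lengths $3$ and $5$. Lemma \ref{L:trim}(b) deletes the tiles marked $\times$, and for even $k$ also those marked $\circ$. From $A_5$ this gives $9$ holes with $30$ tiles, or $8$ holes with $28$ tiles.}
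\label{F:strip}
\end{figure}

\begin{lemma}[Strip Lemma]\label{L:strip}
The set $A_r$ is a polyomino with $h(A)+r$ holes, all single cells, and $e(A_r)=e(A)+3$. Its block at $(p+3,r)$ is solid. If the strip is full, then $A_r$ is a sieve in $R(p+3,q)$ with the same defect as $A$.
\end{lemma}

\begin{proof}
Deleting $(p,1)$ does not disconnect $A$, because $(p,0)$ is still joined to $(p,2)$ around the frame and to $(p-1,1)$ within the solid block. The new tiles in row $0$, column $p+3$ and row $r$ form a path attached to $(p,0)$. Every other new tile is adjacent to this path, or is a cell $(p+1,y)$ with $y\ge3$ and is adjacent to the tile $(p,y)$. So $A_r$ is connected.

The $r$ deleted cells have the same parity, and $(p-1,1)$ is a tile. Hence each of them, like each old hole, is surrounded by four tiles. The number of tiles has grown by $3(r+1)-r=2r+3$. The block at $(p+3,r)$ is solid because the zigzag ends in column $p+1$. Finally, $(p+3)q-3(h(A)+q)=c(A)$.
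\end{proof}

\subsection{Tight Sieves}

\begin{definition}
A sieve in $R(p,q)$ is \emph{tight} if $p,q\ge2$, its defect is $3$, and it has two solid corners.
\end{definition}

Suppose that we attach a strip to a tight sieve $A$ at $(p,0)$, and let $v$ be the other solid corner. We claim that
\begin{equation}\label{E:v}
\text{the block at $v$ stays solid, and no new tile is adjacent to $v$.}
\end{equation}
Indeed, this block does not contain $(p,1)$, since $p\ge2$ and $q\ge3$. A new tile could be adjacent to $v$ only if $v=(p,q)$ and $r=q$. But then $q$ would be odd, and the Face Lemma would give a third solid block on the left side, whereas defect $3$ allows only two. This proves (\ref{E:v}). In particular, \emph{attaching a full strip to a tight sieve gives a tight sieve.}

\begin{lemma}\label{L:tight}
Let $p$ be a positive multiple of $3$ and let $q\ge2$. If $q$ is odd, or if $p$ is odd and $q\ge p-3$, then there is a tight sieve in $R(p,q)$.
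\end{lemma}

\begin{proof}
For $p=3$, delete from the box the zigzag $(1,1),(2,2),(1,3),(2,4),\dots$, one cell from each of the rows $1,\dots,q-1$. Every tile is on the frame or adjacent to it, the defect is $3q-3(q-1)=3$, and one bottom corner and one top corner are solid.

For larger $p$ and odd $q$, attach $p/3-1$ full strips to this sieve. In the remaining case, $p\ge9$ is odd and $q\ge6$ is even. Take the tight sieve just built in $R(p,q-3)$, and attach one full strip, of length $p$, in the other direction.
\end{proof}

\begin{lemma}\label{L:trim}
Let $A$ be a tight sieve in $R(p,q)$.
\begin{enumerate}
\item[(a)] For each $t\ge0$, some polyomino has $4^tpq/3-1$ holes and excess $2^t(p+q)$.
\item[(b)] For $2\le k<q$, some polyomino has $h(A)+k$ holes and excess $p+q+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a tile lies on a cycle and its other two sides face the exterior, then deleting it preserves connectivity and the holes, and lowers the excess by one.

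(a) Delete a non-solid corner, which lies on the frame, and then the two solid corners, each of which lies on the cycle formed by its block. The missing cells of the box are still pairwise non-adjacent. By the Expansion Lemma, expanding $t$ times gives a polyomino. It is the sieve $E^t(A)$, of defect $3$ in $R(2^tp,2^tq)$, with three corners deleted. Now apply (\ref{E:sieve}).

(b) Let $r$ be whichever of $k$ and $k+1$ is odd, so that $3\le r\le q$. By (\ref{E:sieve}) and the Strip Lemma, $A_r$ has $h(A)+r$ holes and excess $p+q+6$. Delete $(p+3,0)$, which lies on the cycle running around the outside of $A_r$. Then delete $(p+3,r)$ and $v$, as the Strip Lemma and (\ref{E:v}) permit. The excess is now $p+q+3$, and we are done if $r=k$. If $r=k+1$, delete also $(p+2,0)$ and $(p+3,1)$, which have become leaves. This opens the hole $(p+2,1)$ and no other, so it leaves $h(A)+k$ holes and the same excess.
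\end{proof}

\subsection{Choosing the Box}

\begin{proof}[\textbf{Proof of the upper bound in Theorem \ref{T:main}}]
If $3h+1=4^l$, delete one corner of $K_l$. By (\ref{E:sieve}), the result has $h$ holes and excess $2^{l+1}$.

Otherwise $h\ne1,5$, and $s=s(h)=\lceil2\sqrt{3h+3}\,\rceil\ge6$. Let $p$ be a multiple of $3$ nearest to $s/2$, and let $q=s-p$. Then $|p-q|\le3$, $p\ge3$ and $q\ge2$. Since
\[
pq=\frac{s^2-(p-q)^2}{4}\ge 3h+3-\frac94
\]
and $3\mid pq$, we can write $pq=3(h+1+j)$ with an integer $j\ge0$.

\medskip
\textit{Case 1: $j=0$.} Write $(p,q)=2^t(p_0,q_0)$ with $p_0,q_0$ not both even. Then $3\mid p_0$ and $q_0\ge p_0-3$. Also $q_0\ge2$, because $|p_0-q_0|\le1$ when $t\ge1$. Lemma \ref{L:tight} gives a tight sieve in $R(p_0,q_0)$, and Lemma \ref{L:trim}(a) gives a polyomino with $pq/3-1=h$ holes and excess $s$.

\medskip
\textit{Case 2: $j\ge1$.} For $h=2,3,4$ we have $(p,q)=(3,h+1)$ and $j=0$. So here $h\ge6$, $s\ge10$ and $p\ge6$. Put $(a,b)=(q,p)$ if $p$ is odd and $q$ is even, in which case $p\ge9$ and $q\ge6$. Put $(a,b)=(p,q)$ otherwise. Lemma \ref{L:tight}, applied to $R(p,q-3)$ or to $R(p-3,q)$ respectively, gives a tight sieve in $R(a-3,b)$. Its number of holes is
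\[
\frac{(a-3)b}{3}-1=h-k,\qquad\text{where } k=b-j<b.
\]
From $pq\le s^2/4$ and $3h+3>(s-1)^2/4$ we get $3j<s/2$. Hence
\[
k>\frac{s-3}{2}-\frac s6>1,
\]
and Lemma \ref{L:trim}(b) gives a polyomino with $h$ holes and excess $a+b=s$.
\end{proof}

\section{Benchmark Values and Uniqueness}\label{S:bench}

The proof of Theorem \ref{T:main} is complete. Theorem \ref{T:box} prescribes the shape of the box, and for this we use three more small sieves.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.44]
\begin{scope}
\tiles{black!80}{0}{0}{6}{2}
\node at (3,-1) {$R(5,1)$};
\end{scope}
\begin{scope}[xshift=9cm]
\tiles{black!80}{0}{0}{6}{3}
\holes{1/1,3/1}
\node at (3,-1) {$R(5,2)$};
\end{scope}
\begin{scope}[xshift=18cm]
\tiles{black!80}{0}{0}{8}{5}
\holes{1/1,1/3,3/1,3/3,5/1,5/3,2/2,6/2}
\node at (4,-1) {$R(7,4)$};
\end{scope}
\end{tikzpicture}
\caption{Sieves of defects $5$, $4$ and $4$, each with a solid bottom right corner. Their sets of holes are $\emptyset$, $\{(1,1),(3,1)\}$, and $(\{1,3,5\}\times\{1,3\})\cup\{(2,2),(6,2)\}$.}
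\label{F:seeds}
\end{figure}

\begin{proof}[\textbf{Proof of Theorem \ref{T:box}}]
Let $p=N-1\ge2$ and $q=M-1$. If a polyomino in $R(p,q)$ has $h$ holes and $pq-3h\le2$, then $h\ge1$ and $(p+q)^2\le4pq+1<12(h+1)$. By Lemma \ref{L:small}, this forces $p=q=2^l$ and $pq-3h=1$, and $K_l$ attains that value. In every other box $pq-3h_\alpha\ge3$, and it suffices to find a sieve of defect at most $5$.

If $p=q$ is even and not a power of two, the Expansion Lemma reduces us to the odd part of $p$. So, exchanging the axes if necessary, we may assume that $p\ge3$ is odd and $|p-q|\le1$. If $3\mid pq$, apply Lemma \ref{L:tight} to $R(p,q)$ or $R(q,p)$.

Suppose that $3\nmid pq$. Full strips preserve the defect and leave a solid corner. Attaching them to the sieves in Figure \ref{F:seeds}, we reach $R(5,4)$, $R(5,7)$, $R(5,5)$ and $R(7,7)$. From $R(a,b)$ with $a,b\in\{5,7\}$ we reach $R(a+6i,b+3j)$ for all $i,j\ge0$, by attaching $2i$ strips of length $b$ and then $j$ strips of length $a+6i$. This covers every case with $q\ge5$, and the only other case is $R(5,4)$.
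\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C:bench}}]
Index the square and pronic boxes $R(p,q)$ by $\sigma=p+q$. They are nested, and $pq=\lfloor\sigma^2/4\rfloor$. Those with $\sigma\le3$ have no room for a hole. So by Theorem \ref{T:box}, for $h\ge1$ we have $h\le h_\alpha$ exactly when $\sigma^2\ge12(h+1)$, or when $\sigma=2^{l+1}$ and $3h+1=4^l$. Thus $s(h)$ is the index of the first box with $h\le h_\alpha$. This box is also the first one for $h_\alpha$ holes, so $s(h)=s(h_\alpha)$, and the first formula follows from Theorem \ref{T:main}.

If $N\ge6$, then $pq$ exceeds its value for the previous box by at least $5$, while $1\le C\le5$ for both boxes. So $h_\alpha$ exceeds its previous value, and $s(h_\alpha)=p+q$. Therefore $g(h_\alpha)=2h_\alpha+1+p+q=\alpha-h_\alpha-C$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C:structure}}]
A crystallized polyomino $A$ gives equality in (\ref{E:lower}), and hence in all three estimates behind (\ref{E:count}). So its dual graph is a tree, every hole is a single cell, and only the ends of its rows and columns face the exterior.

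If $3h+1=4^l$, then $(p+q)^2=12h+4$, so $A\subseteq K_l$ by Lemma \ref{L:small}. By (\ref{E:sieve}), exactly one tile of $K_l$ is missing from $A$. It lies on the frame, as $A$ has no cycle. It is a corner, since otherwise its two neighbors on the frame would expose additional sides to the exterior. As $K_l$ has the symmetries of the square, the four choices are congruent.
\end{proof}

\section{Concluding Remarks}

A reader comparing Theorem \ref{T:main} with Table 2 in the October 2019 version of \cite{MR} should note that the entry $g(85)=204$ there is a misprint. Since $3\cdot85+1=4^4$, the value is $203$, as the theorems of both \cite{KR} and \cite{MR} also give.

Our construction produces one crystallized polyomino for each $h$. It does not address the problem, raised in \cite{MR}, of counting all of them when $3h+1$ is not a power of four.

\begin{thebibliography}{99}

\bibitem{BU} Dj.~Barali\'c and S.~Uppal. Polyominoes with maximal number of deep holes. arXiv:2601.06840, 2026.

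\bibitem{BB} S.~Bau and L.~W.~Beineke. The decycling number of graphs. \emph{Australas. J. Combin.} 25 (2002), 285--298. arXiv:math/0703544.

\bibitem{BV} L.~W.~Beineke and R.~C.~Vandell. Decycling graphs. \emph{J. Graph Theory} 25 (1997), 59--77.

\bibitem{CGG} F.~Chung, M.~Gardner, and R.~Graham. Steiner trees on a checkerboard. \emph{Math. Mag.} 62 (1989), 83--96.

\bibitem{E} S.~Eldridge, A.~Prabha, A.~Roger, C.~Roger, \'E.~Rold\'an, and R.~Toal\'a-Enr\'iquez. Holey hyperbolic polyforms. arXiv:2603.18638, 2026.

\bibitem{HH} F.~Harary and H.~Harborth. Extremal animals. \emph{J. Combin. Inform. System Sci.} 1 (1976), 1--8.

\bibitem{KR} M.~Kahle and \'E.~Rold\'an-Roa. Polyominoes with maximally many holes. arXiv:1807.10231, 2018.

\bibitem{L} F.~L.~Luccio. Almost exact minimum feedback vertex set in meshes and butterflies. \emph{Inform. Process. Lett.} 66 (1998), 59--64.

\bibitem{MR} G.~Malen and \'E.~Rold\'an-Roa. Topology and geometry of crystallized polyominoes. arXiv:1910.10342, October 2019. Published as: Extremal topological and geometric problems for polyominoes, \emph{Electron. J. Combin.} 27(2) (2020), P2.56. Our theorem numbers and comparisons refer to the arXiv version.

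\bibitem{OEIS} The On-Line Encyclopedia of Integer Sequences, entry A239072. \url{https://oeis.org/A239072}.

\end{thebibliography}

\end{document}
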